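\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\uq}{\underline{q}}
\newcommand{\oq}{\overline{q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the long time behavior of large networks of TCP connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The throughputs of $N$ TCP connections sharing the links of a network form an irreversible piecewise deterministic Markov process whose invariant law is unknown. We show that, when the multiplicative decrease is suitably randomized, this process converges to equilibrium at an explicit exponential rate which depends neither on $N$ nor on the topology. No mean field limit is taken and the interaction need not be weak: each link only has to satisfy a condition of its own. We obtain a Wasserstein contraction and, for bounded windows, a total variation mixing time $O(\log N)$ and a dimension free Poincar\'e inequality. We also show that, for deterministic halving, size independent convergence can fail even without delays.
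\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 60J25 ; 60K35 ; 68M12 ; 90B18}

\section{Introduction}

A TCP connection raises its sending rate as long as its packets get through, and cuts it by a multiplicative factor when one of them is lost. Losses occur at links that it shares with other connections. We study the resulting Markov process, in the model with additive losses of Graham and Robert \cite{GR}.

There are $N$ connections, with throughputs $x=(x_1,\dots,x_N)$, and finitely many links. A link $l$ is identified with the set of the $n_l$ connections which use it. It carries the load $y_l(x)=\sum_{i\in l}x_i$ and has a nondecreasing loss function, or \emph{price}, $p_l$. The generator is
\begin{equation}\label{eq:L}
Lf(x)=\sum_{i=1}^N a_i(x_i)\partial_if(x)+\sum_{i=1}^N\lambda_i(x)\int\big(f(x^{i,rx_i})-f(x)\big)H(dr),
\end{equation}
\[
\lambda_i(x)=x_i^\alpha q_i(x),\qquad q_i(x)=\sum_{l\ni i}p_l(y_l(x)).
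\]
Here $x^{i,s}$ is $x$ with its $i$th coordinate replaced by $s$, and $H$ is a law on $[0,1)$. The usual model is $\alpha=1$. The value $\alpha=0$ gives losses which do not depend on the window of the connection.

For a single connection \cite{DGR,GRZ}, quantitative convergence was first studied by Chafa\"i, Malrieu and Paroux \cite{CMP}. They asked for an exponential rate when $\alpha=1$, for rates for other piecewise deterministic Markov processes (PDMPs), and for the long time behavior of interacting connections. The first question was answered in \cite{BCGMZ}, and entropy decay was obtained in \cite{M1}.

For networks, the basic result is deterministic. Kelly, Maulloo and Tan \cite{KMT} proved that fluid equations such as $\dot x_i=a_i-hx_i^2q_i(x)$ are globally stable on every network, because $q$ is the gradient of a convex function. For the random system, mean field limits on bounded time intervals are proved in \cite{MR,GR}, and the limiting fixed point equation is studied for several topologies in \cite{GRV}. Rates which do not depend on $N$ are available for \emph{weakly} interacting jump processes, see e.g.\ \cite{M2}. We know of no such rate for \eqref{eq:L} beyond weak interaction. The difficulty is that the usual couplings pay for the absolute value of a difference of jump rates, and so cannot see convexity.

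Our aim is to make convexity work for the random process itself, at finite $N$ and on any network. We give two results of this kind. The first allows links shared by any number of connections and unbounded windows. The second allows arbitrarily steep polynomial prices, provided that no connection can take more than a small fixed fraction of a link. It relies on a nonlocal gradient, chosen so that the main interaction term is a square. Both are at their strongest when $H$ is spread out. A third result shows that some hypothesis is needed: the fluid stability theorem does not always carry over to the random system.

Several ingredients are borrowed. We use the Bakry--\'Emery interpolation with a gradient other than the carr\'e du champ, as Monmarch\'e \cite{M1} did for PDMPs, together with an intertwining in the spirit of \cite{CJ} and the duality argument of Kuwada \cite{Ku}. Positive definite interactions were exploited for reversible dynamics in \cite{KKO}, through integrated Bochner identities (see also \cite{BCDP}). Our inequalities have to be pointwise, since there is no Gibbs measure here. The cancellation in Section \ref{se:shared} is a stochastic counterpart of the passivity of sources in fluid models \cite{WA}.

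Section \ref{se:results} contains the statements. Sections \ref{se:log} and \ref{se:shared} are devoted to the positive results, and Section \ref{se:halving} to the counterexample.

\section{Notations and main results}\label{se:results}

The prices are nonnegative, nondecreasing and $C^2$ on $[0,\infty)$. We denote by $w$ the maximal throughput. Either $w=\infty$ and the $a_i$ are positive constants, or $w<\infty$ and the state space is $E=[0,w]^N$. In the latter case the $a_i$ are $C^2$, concave and nonincreasing, with $a_i(0)>0=a_i(w)$. A hard cap is a limiting case, see Remark \ref{rem:cap}.

Let $(P_t)$ be the semigroup, and put $\uq_i=q_i(0)$ and $\oq_i=\sup q_i$. Let $\rho$ be a random variable of law $H$, and
\[
F(r)=H([0,r]),\qquad h=1-\dE\rho,\qquad \delta=\min\operatorname{supp}H .
\]

\begin{defi}
For $\gamma>0$, the law $H$ is \emph{$\gamma$-spread} if $F(r)/r^\gamma$ is nondecreasing on $(0,1]$. Equivalently, $rH(dr)\geq\gamma F(r)\,dr$.
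\end{defi}

The uniform law on $[\delta,1]$ is $(1-\delta)^{-1}$-spread. The law of $\max(U^{1/\gamma},\delta)$, with $U$ uniform on $[0,1]$, is $\gamma$-spread. A Dirac mass at a positive point is not spread.

Let $W_2$ be the quadratic Wasserstein distance on $(0,\infty)^N$ for the metric $(\sum_i\log^2(x_i/x_i'))^{1/2}$.

\begin{thm}[Wasserstein contraction on arbitrary networks]\label{th:A}
Let $\alpha=1$ and let $H$ be $\gamma$-spread. Assume that $yp_l'(y)\leq Bp_l(y)$ for all $l$ and $y$, where $0\leq B\leq2\gamma-1$. Put $c_\gamma=\big(2-\frac{1+B}\gamma\big)\dE\log(1/\rho)$ and
\[
\kappa=\min_i\inf_{0<s\leq w}\Big\{\frac{a_i(0)}s+\frac{c_\gamma}2\,s\sum_{l\ni i}p_l(s)\Big\}\ \geq\ \min_i\sqrt{2c_\gamma a_i(0)\uq_i}.
\]
Then, for all initial laws $\nu,\nu'$ and all $t\geq0$,
\[
W_2(\nu P_t,\nu'P_t)\leq e^{-\kappa t}W_2(\nu,\nu').
\]
If $\kappa>0$, there is a unique invariant law, and it is at finite $W_2$ distance from the Dirac masses.
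\end{thm}

For instance, when $H$ is uniform on $[1/2,1]$, the theorem gives a positive rate for all quadratic prices with positive coefficients, however large these are.

To treat steeper prices, we introduce
\[
K_jg(x)=x_j^\alpha\int_0^{x_j}F(s/x_j)\,g(x^{j,s})\,ds,\qquad
\Gamma(f)=\sum_{j=1}^NK_j\big[(\partial_jf)^2\big].
\]
For positive prices and $w<\infty$, let
\[
\beta=\max_l\sup_{0\leq z\leq n_lw}\omega_l(z)\Big(\frac{p_l'(z)^2}{p_l(z)^2}+\frac{|p_l''(z)|}{p_l(z)}\Big),\qquad
\omega_l(z)=\begin{cases}w(z+w)&\text{if }\alpha=1,\\ n_lw^2&\text{if }\alpha=0.\end{cases}
\]

\begin{thm}[Gradient estimate for strong feedback]\label{th:B}
Assume that $w<\infty$ and that the prices are positive. Then
\[
\Gamma(P_tf)\leq e^{-2\kappa t}P_t\Gamma(f)\qquad\text{for all }f\in C^2(E),\ t\geq0,
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $\alpha=1$, $H$ is $1$-spread, $16\beta\leq h\delta$, and
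\[
\kappa=\min_i\sqrt{h\delta a_i(0)\uq_i/2}.
\]
Without the condition on $\beta$, one may take $\kappa=\min_i\{(ha_i(0)\uq_i)^{1/2}-4\beta w\oq_i\}$.
\item[(ii)] $\alpha=0$, $H$ is arbitrary, $32\beta\leq h$, and $\kappa=h\min_i\uq_i/8$.
\item[(iii)] $\alpha=1$, $H$ is arbitrary, the $a_i$ are affine, and
\[
2\kappa=\min_i\big\{a_i(0)/w-(4(1-\delta)^2+41\beta)\,w\oq_i\big\}.
\]
\end{enumerate}
\end{thm}

Suppose that $\alpha=1$ and $p_l(y)=P(y/c_l)$, where $c_l\geq w$ is a capacity and $P$ is a polynomial with nonnegative coefficients and $P(0)>0$. Then $\beta\leq C(P)\max_lw/c_l$. If $\delta>0$, the condition in (i) therefore holds as soon as the ratios $w/c_l$ are below a threshold which depends on $P$ and $H$ only. The number of connections, the routes and the loads play no role.

This is not a weak interaction regime. In the matrix $(x_j\partial_j\lambda_i)$, the ratio of an off-diagonal row sum to the diagonal entry is of the order of the elasticity $yp_l'/p_l$, which can be arbitrarily large.

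Let $W_1$ be the Wasserstein distance for the $\ell^1$ norm, and let $\Lambda=\max_j\sup_x\sum_i\partial_j\lambda_i(x)$. This quantity involves only the links used by one connection.

\begin{thm}[Strong ergodicity, mixing time and invariant law]\label{th:C}
Assume that $w<\infty$ and that Theorem \ref{th:A} or Theorem \ref{th:B} applies with $\kappa>0$. Then there is a unique invariant law $\pi$, and the following hold.
\begin{enumerate}
\item[(a)] For all $t\geq0$,
\[
\sup_x\frac1N\,W_1(P_t(x,\cdot),\pi)\leq2w\Big(1+\frac{w\Lambda+\kappa}h\,t\Big)e^{-\kappa t}.
\]
\item[(b)] If $\alpha=1$, $H$ is $\gamma$-spread for some $\gamma>0$ and $\min_i\uq_i>0$, then
\[
\sup_x\|P_t(x,\cdot)-\pi\|_{\rm TV}\leq CNe^{-ct},
\]
where $C,c>0$ depend only on $H$, $w$, $\kappa$, $\Lambda$, $\min_ia_i(0)$ and $\min_i\uq_i$.
\end{enumerate}
In the case of Theorem \ref{th:B}, one has moreover the following.
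\begin{enumerate}
\item[(c)] For all $f\in C^2(E)$ and $t\geq0$,
\[
\operatorname{Var}_\pi(P_tf)\leq\frac{w\max_i\oq_i}{2\kappa}\,e^{-2\kappa t}\int\Gamma(f)\,d\pi .
\]
\item[(d)] Let $\mu_{i,q}$ be the invariant law of connection $i$ alone under a constant price $q$, and let $m_i(q)$ be its mean. The equations $q_i^*=\sum_{l\ni i}p_l(\sum_{j\in l}m_j(q_j^*))$ have a solution, and for any solution
\[
\frac1N\,W_1\Big(\pi,\bigotimes_i\mu_{i,q_i^*}\Big)\leq\frac{w^{2+\alpha}}\kappa\max_i\sum_{l\ni i}\sqrt{n_l}\,\sup_{[0,n_lw]}p_l' .
\]
\end{enumerate}
\end{thm}

Thus the mixing time is $O(\log N)$, as for independent connections. When $p_l(y)=P(y/n_l)$ and the routes have bounded length, the error in (d) is $O((\min_ln_l)^{-1/2})$, however many links there are.

Our last result shows that (a) does not hold for all nondecreasing prices and all $H$. Let $\bar X_t$ be the average of the $N$ throughputs.

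\begin{thm}[Instability under deterministic halving]\label{th:D}
Let $\alpha=1$, $\rho=1/2$, $w=4$ and $a_i(s)=1-((s-3)^+)^3$. Give each connection a private link with price $p$, and let all of them share one link with price $P(y/N)$. There exist smooth nondecreasing functions $p\geq0$ and $P>0$, and a constant $c>0$, such that for every $t\geq0$
\[
\liminf_{N\to\infty}\ \sup_{x,x'}\big|\dE_x\bar X_t-\dE_{x'}\bar X_t\big|\geq c .
\]
\end{thm}

The proof shows that the desynchronized equilibrium of the mean field limit is unstable, whereas the fluid equations of the same network are globally stable by \cite{KMT}.

\subsubsection*{Open questions and further remarks}

For a deterministic factor and $\alpha=1$, our only positive result is Theorem \ref{th:B}(iii). It allows strong feedback, but gives $\kappa>0$ only for light losses: roughly $w^2\oq_i<a_i(0)$ when $\rho=1/2$. We do not know whether this restriction can be removed when $\beta$ is small. Theorem \ref{th:D} does not decide the question, because its private links are steep. We also leave open the case $w=\infty$ of Theorem \ref{th:B}, feedback delays, and a Gross inequality for $\pi$.

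\section{Contraction in logarithmic coordinates}\label{se:log}

We start with the interpolation argument. Let $\mathcal Q$ be either $\Gamma$ or the form $f\mapsto\sum_j(x_j\partial_jf)^2$, and put $\mathcal Q_2(f)=L\mathcal Q(f)-2\mathcal Q(f,Lf)$.

\begin{lem}\label{le:BE}
Let $w<\infty$. If $\mathcal Q_2(f)\geq2\kappa\mathcal Q(f)$ in the interior of $E$ for all $f\in C^2(E)$, then $\mathcal Q(P_tf)\leq e^{-2\kappa t}P_t\mathcal Q(f)$ for all such $f$.
\end{lem}

\begin{proof}
For $k\leq2$, the deterministic flow induces a strongly continuous semigroup on $C^k(E)$, and the jump part of $L$ is bounded on $C^k(E)$. Hence $t\mapsto P_tf$ is continuous in $C^2$ and differentiable in $C^1$. The operators $K_j$ are bounded on $C^k(E)$, as one sees by setting $s=rx_j$. In particular $\mathcal Q_2(f)$ is continuous, so the assumed inequality holds on $E$. The function $\phi(s)=P_s\mathcal Q(P_{t-s}f)$ then satisfies $\phi'(s)=P_s\mathcal Q_2(P_{t-s}f)\geq2\kappa\phi(s)$.
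\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
For bounded times and starting points the process stays in a box. We may therefore modify the $a_i$ outside this box and prove the gradient bound for $w<\infty$ only. Put
\[
G_j=x_j\partial_jf,\qquad u_i=f-\dE f(x^{i,\rho x_i}),\qquad D=\operatorname{diag}(\lambda_i),\qquad M_{ij}=x_j\partial_j\lambda_i .
\]
The matrix $M$ is symmetric, and
\[
v^{\top}Mv=v^\top Dv+\sum_lp_l'(y_l)\Big(\sum_{i\in l}x_iv_i\Big)^2 .
\]
Since $(\sum_{i\in l}x_iv_i)^2\leq y_l\sum_{i\in l}x_iv_i^2$, we have $D\leq M\leq(1+B)D$. Rows with $\lambda_i=0$ thus vanish and may be discarded. It follows that $MD^{-1}M\leq(1+B)M$.

The derivatives $x_j\partial_j$ commute with the multiplications by $\rho$, so that
\[
x_j\partial_jLf=LG_j-\big(a_j/x_j-a_j'\big)G_j-\sum_iM_{ij}u_i .
\]
By concavity, $a_j/x_j-a_j'\geq a_j(0)/x_j$. In $L(G_j^2)-2G_jLG_j$, which is a sum of nonnegative terms, we keep only the jumps of connection $j$. For $\mathcal Q(f)=|G|^2$ this gives
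\[
\mathcal Q_2(f)\geq\sum_j\frac{2a_j(0)}{x_j}G_j^2+\sum_j\lambda_jV_j+2G^\top Mu,\qquad V_j=\dE\big(G_j(x^{j,\rho x_j})-G_j(x)\big)^2 .
\]
Let $\tau=\dE\log(1/\rho)=\int_0^1F(r)\,dr/r$. By Fubini's theorem, $u_j=\int_0^1G_j(x^{j,rx_j})F(r)\,dr/r$. Write $u_j=\tau G_j+e_j$. The Cauchy--Schwarz inequality and $F(r)\,dr/r\leq H(dr)/\gamma$ give $e_j^2\leq\tau V_j/\gamma$. Therefore
\begin{align*}
\sum_j\lambda_jV_j+2G^\top Mu
&\geq\frac\gamma\tau\,e^\top De+2G^\top Me+2\tau G^\top MG\\
&\geq2\tau G^\top MG-\frac\tau\gamma\,G^\top MD^{-1}MG\ \geq\ c_\gamma G^\top DG .
\end{align*}
Thus $\mathcal Q_2\geq2\kappa\mathcal Q$. In the coordinates $z=\log x$, Lemma \ref{le:BE} reads
\begin{equation}\label{eq:grad}
|\nabla P_t\psi|^2\leq e^{-2\kappa t}P_t|\nabla\psi|^2,\qquad\psi\in C_c^\infty(\dR^N).
\end{equation}

We now follow \cite{Ku}, with a mollification because $P_t$ has no density. Let $\psi$ be Lipschitz with compact support, and let $\psi_s(z)=\inf_{z'}\{\psi(z')+|z-z'|^2/(2s)\}$. Mollifying in $(s,z)$ turns $\psi_s$ into a smooth solution of $\partial_s\psi_s+|\nabla\psi_s|^2/2\leq0$. Along a segment $(z_s)_{0\leq s\leq1}$, \eqref{eq:grad} then gives
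\[
\frac d{ds}P_t\psi_s(z_s)\leq-\frac12P_t|\nabla\psi_s|^2+e^{-\kappa t}|z_1-z_0|\big(P_t|\nabla\psi_s|^2\big)^{1/2}\leq\frac12e^{-2\kappa t}|z_1-z_0|^2 .
\]
Integrate, remove the mollification and take the supremum over $\psi$. Kantorovich duality gives the contraction for Dirac masses, and convexity gives it for all laws.

Finally, the jump rates are bounded on bounded time intervals, and $\dE\log^2\rho<\infty$ since $F(r)\leq r^\gamma$. So $P_t$ preserves the complete space of laws with a second moment in $z$. If $\kappa>0$, the fixed point theorem yields an invariant law in this space. It attracts every Dirac mass, hence it is the only invariant law.
\end{proof}

\section{Strong feedback}\label{se:shared}

The definition of $\Gamma$ is dictated by the identity
\[
x_j^\alpha\,\dE\big[f(x^{j,\rho x_j})-f(x)\big]=-K_j\partial_jf(x).
\]
Pairing $f$ with the coordinate $x_j$ through $\Gamma$ gives $K_j\partial_jf$. By the identity, this is also, up to sign, the response of $Lf$ to a change in the price $q_j$. The main interaction term will therefore be a square.

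\subsection{A single connection}

In this subsection there is one variable and we drop the indices. Fix $x\in(0,w)$ and put $\langle\varphi,\psi\rangle=K(\varphi\psi)(x)$, with seminorm $\|\cdot\|$. The weight $F(s/x)$ is nondecreasing in $s$ and vanishes for $s<\delta x$. Hence the bound $\varphi(s)^2\leq(x-s)\int_s^x\varphi'^2$ gives
\begin{equation}\label{eq:hardy}
\|\varphi\|\leq\frac{(1-\delta)x}{\sqrt2}\,\|\varphi'\|\qquad\text{whenever }\varphi(x)=0 .
\end{equation}
Let $g=f'$ and $U=Kg$, and consider the generator $f\mapsto ag-qU$ with a \emph{constant} price $q$. Its form $\Gamma_2(f)(x)$ equals $A_0+qA_1$, where
\[
A_0=a(x)(Kg^2)'(x)-2\langle g,(ag)'\rangle,\qquad A_1=K\big[2gU'-(Kg^2)'\big](x).
\]

\begin{lem}\label{le:one}
In the three cases of Theorem \ref{th:B}, with no condition on $\beta$,
\[
A_0+qA_1\geq\theta\|g\|^2+\eta\,q\,x^{-\alpha}\|U'\|^2,
\]
where
\begin{enumerate}
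\item[(i)] $\eta=1/2$ and $\theta=\inf_{\delta x<s\leq x}\{a(0)/s+hqs\}$;
\item[(ii)] $\eta=1/2$ and $\theta=hq/2$;
\item[(iii)] $\eta=1/13$ and $\theta=a(0)/w-4(1-\delta)^2qx$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The drift.} Using $K\psi(x)=x^\alpha\,\dE\int_{\rho x}^x\psi$ and $2g(ag)'=(ag^2)'+a'g^2$, we find
\[
A_0=K\Big[\Big(\alpha\frac{a(x)}x-a'\Big)g^2\Big](x)+x^\alpha\,\dE\big[(a(\rho x)-\rho a(x))\,g(\rho x)^2\big].
\]
By concavity, $a(rx)\geq ra(x)$. So $A_0\geq0$ in case (ii), and $A_0\geq a(0)\|g\|^2/w$ in case (iii). In case (i), $H(dr)\geq F(r)\,dr/r$ bounds the last term from below by $K[(a(s)/s-a(x)/x)g^2](x)$. Since $a(s)/s-a'(s)\geq a(0)/s$, we get $A_0\geq a(0)K[g^2/s](x)$.

\emph{The jumps in cases (i) and (ii).} The measure $\tilde H(dr)=rH(dr)-\alpha F(r)\,dr$ is nonnegative, with mass $1-(1+\alpha)h$. Differentiating $K\psi$ gives
\[
(K\psi)'(s)=s^\alpha\Big\{\int(\psi(s)-\psi(rs))\,\tilde H(dr)+(1+\alpha)h\,\psi(s)\Big\}.
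\]
Applying this to $g$ and to $g^2$,
\[
2gU'-(Kg^2)'=s^\alpha\Big\{\int(g(s)-g(rs))^2\,\tilde H(dr)+(1+\alpha)h\,g(s)^2\Big\}.
\]
The right hand side is at least $(1+\alpha)hs^\alpha g^2$. By Jensen's inequality it is also at least $s^{-\alpha}U'^2\geq x^{-\alpha}U'^2$. Averaging these two bounds proves (i) and (ii).

\emph{The jumps in case (iii).} By scaling we may take $x=1$. Let $u(s)=U(s)/s=f(s)-\dE f(\rho s)$. Then $u'(s)=g(s)-\dE[\rho g(\rho s)]$ and $\langle g,1\rangle=u(1)$. By Jensen's inequality,
\[
-K[(Kg^2)'](1)=\int_0^1F(s)\,\dE[\rho^2g(\rho s)^2]\,ds-\|g\|^2\geq\|g-u'\|^2-\|g\|^2 .
\]
Since $U'=u+su'$, it follows from \eqref{eq:hardy} and $1+1/\sqrt2\leq\sqrt3$ that
\[
A_1\geq\|u'\|^2+2\langle g,u-(1-s)u'\rangle\geq\|u'\|^2+2u(1)^2-2\sqrt3\,(1-\delta)\|g\|\|u'\| .
\]
In the same way $\|U'\|\leq|u(1)|+\sqrt3\|u'\|$, whence $\|U'\|^2\leq13\,(2u(1)^2+\|u'\|^2/4)$. Finally,
\[
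\tfrac34\|u'\|^2-2\sqrt3\,(1-\delta)\|g\|\|u'\|\geq-4(1-\delta)^2\|g\|^2 .\qedhere
\]
\end{proof}

\subsection{The network}

\begin{proof}[Proof of Theorem \ref{th:B}]
Fix an interior point $x$. Put $g_j=\partial_jf$ and $U_j=K_jg_j$, so that $Lf=\sum_j(a_jg_j-q_jU_j)$. Write $\langle\varphi,\psi\rangle_j=K_j(\varphi\psi)(x)$, with seminorm $\|\cdot\|_j$. For each link, define the functions
\[
S_l=\sum_{i\in l}U_i,\qquad\chi_l=p_l(y_l(\cdot))-p_l(y_l(x)).
\]
Let $L^0$ be the generator with prices frozen at $q_i(x)$, and $\Gamma_2^0$ the corresponding form. Then $Lf=L^0f-\sum_l\chi_lS_l$. The function $\chi_l$ vanishes at $x$, and also on the line $s\mapsto x^{j,s}$ if $j\notin l$. Hence
\begin{equation}\label{eq:split}
\Gamma_2(f)(x)=\Gamma_2^0(f)(x)+2\sum_l\sum_{j\in l}\langle g_j,\partial_j(\chi_lS_l)\rangle_j .
\end{equation}

\emph{Frozen prices.} For $i\neq j$, the part of $L^0$ acting on the variable $i$ commutes with $K_j$ and $\partial_j$. Its contribution to the $j$th term of $\Gamma_2^0$ is
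\[
q_i(x)\,x_i^\alpha\,\dE\big\|g_j((\cdot)^{i,\rho x_i})-g_j\big\|_j^2\ \geq\ q_i(x)\,x_i^{-\alpha}\|\partial_jU_i\|_j^2,
\]
by Jensen's inequality. For $i=j$ we use Lemma \ref{le:one}, which provides a constant $\theta_j$. Now expand $q_i=\sum_{l\ni i}p_l$, keep only the indices $j\in l$, and apply the Cauchy--Schwarz inequality in $i$. With $Y_l=\sum_{i\in l}x_i^\alpha$, we obtain
\begin{equation}\label{eq:frozen}
\Gamma_2^0(f)(x)\geq\sum_j\theta_j\|g_j\|_j^2+\eta\sum_l\frac{p_l(y_l)}{Y_l}\sum_{j\in l}\|\partial_jS_l\|_j^2 .
\end{equation}

\emph{The contribution of a link.} Fix $l$ and drop it from the notation, with $y=y_l(x)$. Let $m$ and $k$ be the maxima of $p'$ and $|p''|$ on $[(y-w)^+,y]$. For $z$ in this interval and $j\in l$, we have $Ywx_j\leq\omega_l(z)x_j^\alpha$ and $p(z)\leq p(y)$. So the definition of $\beta$ gives
\begin{equation}\label{eq:beta}
Ywx_jk\leq\beta p(y)x_j^\alpha,\qquad \frac{Yx_j^2m^2}{p(y)}\leq\beta p(y)x_j^\alpha .
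\end{equation}
On the segment $\{x^{j,s}:0\leq s\leq x_j\}$, write
\[
\partial_j(\chi S)=p'(y)S(x)+\big(\partial_j\chi-p'(y)\big)S(x)+\big[(S-S(x))\,\partial_j\chi+\chi\,\partial_jS\big].
\]
We insert these three terms in \eqref{eq:split}.

Since $\sum_{j\in l}\langle g_j,1\rangle_j=S(x)$, the first term contributes
\[
2p'(y)S(x)^2\geq0 .
\]
This is the only term which is of first order in the interaction, and we discard it.

For the second term, $|\partial_j\chi-p'(y)|\leq wk$ and $\|1\|_j^2\leq x_j^{1+\alpha}$. With $T=\sum_{j\in l}x_j^{(1+\alpha)/2}\|g_j\|_j$ we have $|S(x)|\leq T$, so the contribution is at least
\[
-2wkT^2\geq-2wkY\sum_{j\in l}x_j\|g_j\|_j^2 .
\]

For the third term, $|\partial_j\chi|\leq m$ and $|\chi|\leq mx_j$. By \eqref{eq:hardy}, its seminorm is at most $\sqrt3\,mx_j\|\partial_jS\|_j$. Its contribution is therefore at least
\[
-\sum_{j\in l}\Big\{\eta\frac{p(y)}Y\|\partial_jS\|_j^2+\frac3\eta\,\frac{Yx_j^2m^2}{p(y)}\|g_j\|_j^2\Big\}.
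\]
The first half of this sum is absorbed by \eqref{eq:frozen}.

\emph{Conclusion.} Using \eqref{eq:beta} and summing over the links,
\[
\Gamma_2(f)(x)\geq\sum_j\big\{\theta_j-(2+3/\eta)\beta\lambda_j(x)\big\}\|g_j\|_j^2 .
\]
Here $2+3/\eta$ equals $8$ in cases (i) and (ii), and $41$ in case (iii). In case (i) with $16\beta\leq h\delta$, the braces are at least
\[
\frac{a_j(0)}{x_j}+\frac{h\delta}2\,q_jx_j\geq\sqrt{2h\delta a_j(0)\uq_j}.
\]
Without this condition they are at least $2(ha_j(0)\uq_j)^{1/2}-8\beta w\oq_j$. In case (ii) they are at least $hq_j/4$, and case (iii) is immediate. Lemma \ref{le:BE} completes the proof.
\end{proof}

\subsection{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{th:C}]
An invariant law exists because the process is Feller on a compact space. Its uniqueness will follow from (a).

\emph{(a)} Let $f$ be smooth with $|\partial_jf|\leq1$ for all $j$, and let $\varphi=P_tf$. We first need a crude bound. Couple two copies $X,X'$ so that they jump together, with the same factor, as often as possible. The flow and the common jumps do not increase $\|X-X'\|_1$. The other jumps occur at rate at most $\Lambda\|X-X'\|_1$, and each adds at most $w$. Hence $\varphi$ is $e^{w\Lambda t}$-Lipschitz.

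In the case of Theorem \ref{th:B}, put $D_j\varphi=x_j^{-\alpha}K_j\partial_j\varphi=\varphi-\dE\varphi(x^{j,\rho x_j})$. Then
\[
(D_j\varphi)^2\leq w^{1-\alpha}K_j[(\partial_j\varphi)^2],\qquad\Gamma(\varphi)\leq Nw^{1+\alpha}e^{-2\kappa t}.
\]
In the case of Theorem \ref{th:A}, put $D_j\varphi=x_j\partial_j\varphi$, for which $\sum_j(D_j\varphi)^2\leq Nw^2e^{-2\kappa t}$. In both cases $\sum_j|D_j\varphi|\leq Nwe^{-\kappa t}$. Moreover, $-\sum_jD_j$ generates a Markov process $Z$ with $\dE_x\|Z_T\|_1\leq Nwe^{-hT}$. Therefore
\[
|\varphi(x)-\varphi(0)|\leq|\varphi(x)-\dE_x\varphi(Z_T)|+|\dE_x\varphi(Z_T)-\varphi(0)|\leq Nw\big(Te^{-\kappa t}+e^{w\Lambda t-hT}\big).
\]
Take $T=(w\Lambda+\kappa)t/h$ and use the dual formula for $W_1$.

\emph{(b)} There are $b<1$ and $c_0\in(0,1]$ such that $H\geq c_0\,\mathrm{Leb}$ on $[b,1]$. Split the jumps of connection $i$ into two kinds. Those of the first kind land in $ds$ at rate $c_0q_i(x)\mathbf 1_{[bx_i,x_i]}(s)\,ds$. Those of the second kind use a factor in $dr$ at rate $\lambda_i(x)(H-c_0\mathrm{Leb}_{[b,1]})(dr)$.

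Couple two copies so that, as often as possible, jumps of the first kind land at the same point and jumps of the second kind use the same factor. Call any other jump a failure. Since $q_i\leq\Lambda$, the failure rate in the state $(x,x')$ is at most
\[
\sum_i\big\{2|\lambda_i(x)-\lambda_i(x')|+3\Lambda|x_i-x_i'|\big\}\leq5\Lambda\|x-x'\|_1 .
\]
Until the first failure, each $|X_i-X_i'|$ is nonincreasing.

Let $\xi=\min(w/2,\min_ia_i(0)/4)$, and suppose that initially $\|x-x'\|_1\leq(1-b)\xi/2$. After a time $1/2$ without jumps, coordinate $i$ is at least $\xi$ in both copies. The two landing intervals then overlap on a length at least $(1-b)\xi/2$, so the coordinates merge at rate at least $c_0\uq_i(1-b)\xi/2$. The total jump rate of this pair of coordinates is at most $2w\Lambda$. Thus, in each unit of time and given the past, coordinate $i$ merges or a failure occurs with probability at least some $p_0>0$. It follows that for integers $n\geq1$,
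\[
\|P_n(x,\cdot)-P_n(x',\cdot)\|_{\rm TV}\leq N(1-p_0)^n+Cn\|x-x'\|_1 .
\]
After enlarging $C$, this holds for all $x,x'$. Integrate it against an optimal coupling of $P_n(x,\cdot)$ and $\pi$, and use (a).

\emph{(c)} By the Cauchy--Schwarz inequality,
\[
L(\varphi^2)-2\varphi L\varphi=\sum_i\lambda_i\,\dE\big(\varphi(x^{i,\rho x_i})-\varphi(x)\big)^2\leq w\max_i\oq_i\ \Gamma(\varphi).
\]
Hence $-\frac d{ds}\operatorname{Var}_\pi(P_sf)\leq w\max_i\oq_i\,e^{-2\kappa s}\int\Gamma(f)\,d\pi$. Integrate over $[t,\infty)$ and use (a).

\emph{(d)} For $q\in[\uq_i,\oq_i]$, the law $\mu_{i,q}$ is unique, by (a) for one connection and $\beta=0$. By compactness it depends continuously on $q$. Brouwer's theorem then gives a solution $q^*$. Let $\mu$ be the corresponding product law. Under $\mu$ the load $y_l$ has variance at most $n_lw^2$, and $q_i^*=\sum_{l\ni i}p_l(\mu(y_l))$. So $\|q_i-q_i^*\|_{L^2(\mu)}\leq w\sigma$, where $\sigma$ is the maximum appearing in (d).

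Take $f$ and $\varphi$ as in (a). Since $\mu$ is invariant for the prices frozen at $q^*$,
\[
|\mu(L\varphi)|=\Big|\sum_i\mu\big((q_i-q_i^*)K_i\partial_i\varphi\big)\Big|\leq w\sigma\big(Nw^{1+\alpha}\sup\Gamma(\varphi)\big)^{1/2}\leq Nw^{2+\alpha}\sigma e^{-\kappa t}.
\]
We conclude with $\pi(f)-\mu(f)=\int_0^\infty\mu(LP_tf)\,dt$.
\end{proof}

\begin{rem}[Hard cap]\label{rem:cap}
Suppose that each throughput grows at constant speed and is then held at $w$ until its next jump. Approximate this motion by concave profiles which are constant on $[0,w-\varepsilon]$. With common jumps the two processes stay within $\varepsilon$ in each coordinate, and the other jumps have rate $O(\varepsilon)$. So the laws converge as $\varepsilon\to0$. In Theorem \ref{th:A} and in Theorem \ref{th:B}(i),(ii), the constants do not depend on the profile. In these cases, (a) and (b) therefore hold for a hard cap too.
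\end{rem}

\section{Deterministic halving}\label{se:halving}

With a steep private price, a connection is nearly a periodic sawtooth. We show that feedback through the shared link amplifies its first harmonic.

\begin{proof}[Proof of Theorem \ref{th:D}]
Take $p(s)=(s/2)^k$, with $k$ a large integer. Let $(S_t^k)$ be the semigroup of one connection with jump rate $\lambda^k(s)=s(p(s)+1/k)$. Let $\mu_k$ be an invariant law, with mean $m_k$. Put $Jf(s)=s(f(s/2)-f(s))$, an operator of norm at most $8$ on bounded functions, and
\[
G_k(t)=-\mu_k\big(JS_t^k\,\mathrm{id}\big),\qquad|G_k|\leq16 .
\]

\emph{Step 1: the limit $k\to\infty$.} Testing invariance on the identity gives $\int s\lambda^k\,d\mu_k\leq2$. Hence $\mu_k([2+\varepsilon,4])\to0$ for every $\varepsilon>0$, and $\int\lambda^k\,d\mu_k\leq4$. Testing it on nondecreasing functions then gives $\mu_k\leq4\,\mathrm{Leb}$ on $[0,3]$. So every limit point of $(\mu_k)$ is absolutely continuous and carried by $[0,2]$.

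Let $\sigma_t$ be the sawtooth motion, which grows at speed $1$ and drops from $2$ to $1$. If $s_k\to s\in[0,2)$, the position at time $t$ of the connection started at $s_k$ tends in probability to $\sigma_t(s)$, unless $t$ is a drop time. Therefore every limit point is invariant under $\sigma_t$, so it is the uniform law on $[1,2]$. It also follows that, for every $t$,
\[
G_k(t)\to G(t)=\int_1^2s\,\big(\sigma_t(s)-\sigma_t(s/2)\big)\,ds .
\]

\emph{Step 2: an unstable root.} For $t\geq1/2$ we have $G(t)=\int_1^2s(\{s+t\}-\{s/2+t\})\,ds$, where braces denote fractional parts. This function is $1$-periodic. So the Laplace transform $\hat G$ extends meromorphically, with a simple pole at $2\pi i$ of residue
\[
c_1=\int_1^2G(t)e^{-2\pi it}dt=\frac i{2\pi}\int_1^2s\,(e^{2\pi is}-e^{\pi is})\,ds=-\frac5{4\pi^2}-\frac i{\pi^3}.
\]
For small $\zeta>0$, the function $1+\zeta\hat G$ thus has a zero $2\pi i-\zeta c_1+O(\zeta^2)$, whose real part is positive. Fix such a $\zeta$. By Step 1, $\hat G_k\to\hat G$ locally uniformly on $\{\Re z>0\}$. By Hurwitz's theorem, we can fix $k$ such that $1+\zeta\hat G_k$ has a zero in this half plane.

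The real parts of the zeros are bounded above, because $|\hat G_k(z)|\leq16/\Re z$. We can therefore choose a zero $z$, with $\sigma=\Re z>0$, such that no zero has real part at least $2\sigma$. Finally, choose $P$ smooth, positive and nondecreasing, with $P(m)=1/k+\zeta(m-m_k)$ near $m_k$.

\emph{Step 3: a solution leaving the equilibrium.} Let $v$ be a small continuous integrable function on $(-\infty,0]$, and put $|v|_t=\int_{-\infty}^t|v|$. Let $\nu_t$ be the law of a connection subject to the additional price $v$ and started from $\mu_k$ at time $-\infty$. It is the solution of Duhamel's equation
\[
\nu_t=\mu_k+\int_{-\infty}^tv(s)\,\nu_sJS^k_{t-s}\,ds,
\]
whose iteration converges in total variation when $|v|_0\leq1/16$. Isolating the terms of order zero and one gives
\[
\nu_t(\mathrm{id})=m_k-(G_k*v)(t)+R(v)(t),
\]
where $R(0)=0$ and $|R(v)-R(v')|(t)\leq C(|v|_t+|v'|_t)\,|v-v'|_t$.

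The family $(\nu_t)$ solves the McKean--Vlasov equation of the network when $1/k+v(t)=P(\nu_t(\mathrm{id}))$. For small $v$, this holds if
\begin{equation}\label{eq:volterra}
v+\zeta G_k*v=\zeta R(v).
\end{equation}
We use the Paley--Wiener theorem \cite[Chapter 2]{GLS}: if $g\in L^1(\dR_+)$ and $1+\hat g$ has no zero in the closed right half plane, then $\delta_0+g$ has a convolution inverse $\delta_0+r$ with $r\in L^1(\dR_+)$. Applied to $g(t)=\zeta e^{-2\sigma t}G_k(t)$, it shows that $u\mapsto u+\zeta G_k*u$ is invertible on the space of continuous functions with norm $\|u\|=\sup_{t\leq0}e^{-2\sigma t}|u(t)|$.

Look for $v(t)=\varepsilon\Re e^{zt}+u(t)$ with $\|u\|\leq\varepsilon$. The first term is annihilated by the left hand side of \eqref{eq:volterra}. On this ball, $u\mapsto R(v)$ has norm $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$, the contraction principle gives a solution of \eqref{eq:volterra}. It is not identically zero, since $e^{-\sigma t}v(t)=\varepsilon\cos(t\,\Im z)+o(1)$ as $t\to-\infty$. Choose $t_0$ with $v(t_0)\neq0$.

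\emph{Step 4: back to the network.} Given $t\geq0$, start the network from $\nu_{t_0-t}^{\otimes N}$, and then from $\mu_k^{\otimes N}$. All coefficients are bounded and Lipschitz. Coupling with independent copies of the nonlinear process and applying Gronwall's lemma, as in \cite{GR}, gives propagation of chaos on $[0,t]$. Hence $\dE\bar X_t$ tends to $m_k+v(t_0)/\zeta$ in the first case and to $m_k$ in the second. The theorem follows with $c=|v(t_0)|/\zeta$, which does not depend on $t$.
\end{proof}

\end{document}
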